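\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\CA{{\mathcal A}}
\def\CM{{\mathcal M}}
\def\CU{{\mathcal U}}
\def\del{\partial}
\def\eps{\varepsilon}
\def\Fix{\operatorname{Fix}^{\mathrm{trn}}}
\def\Crit{\operatorname{Crit}}
\def\Morse{\operatorname{Morse}}
\def\Spec{\operatorname{Spec}}

\begin{document}

\title[Translated points and Sandon's conjecture]
{Translated points, the contractible period gap and Sandon's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count translated points on an arbitrary closed contact manifold $(M,\lambda)$ under the hypothesis
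$$
\|H\|\le T_0(M,\lambda),
$$
where $T_0$ is the least period of a \emph{contractible} closed Reeb orbit. Without any nondegeneracy we prove a lower bound of Lusternik--Schnirelmann type. It gives the full bound conjectured by Sandon for all three-manifolds and all essential manifolds. In the nondegenerate case we prove Morse inequalities over the integral group ring of $\pi_1(M)$. Examples show that the threshold $T_0$ is sharp, and that the Morse number of $M$ is not a lower bound however small $\|H\|$ is. The main tool is Floer's equation on the symplectization with an energy estimate on windows of fixed length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $2n-1\ge3$ with a contact form $\lambda$. We write $\xi=\ker\lambda$, and $R$ for the Reeb vector field, with flow $\phi_R^t$. The conformal exponent $g_\psi$ of a coorientation preserving contactomorphism $\psi$ is defined by $\psi^*\lambda=e^{g_\psi}\lambda$.

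\begin{defn}[Sandon \cite{San}]
A point $x$ is a \emph{translated point} of $\psi$ with \emph{time-shift} $\eta\in\R$ if
$$
g_\psi(x)=0,\qquad \psi(x)=\phi_R^\eta(x).
$$
It is \emph{nondegenerate} for this time-shift if no nonzero $V\in T_xM$ satisfies both $d(\phi_R^{-\eta}\psi)(V)=V$ and $dg_\psi(V)=0$.
\end{defn}

Let $\Crit(M)$ be the least number of critical points of a smooth function on $M$, and $\Morse(M)$ that of a Morse function. Sandon conjectured that a contactomorphism contact isotopic to the identity has at least $\Crit(M)$ translated points. For $C^1$-small maps this holds, as does the bound $\Morse(M)$ in the nondegenerate case \cite{San}. Without a smallness hypothesis the conjecture is false \cite{Cant1}.

Shelukhin \cite{She} proposed to measure smallness by the oscillation of a generating Hamiltonian,
$$
\|H\|=m_+(H)-m_-(H),\qquad m_+(H)=\int_0^1\max H_t\,dt,\quad m_-(H)=\int_0^1\min H_t\,dt,
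$$
and to compare it with the least period $T(M,\lambda)$ of a closed Reeb orbit. He proved his conjecture for Liouville fillable manifolds, and Oh \cite{Oh2} treated all closed ones. Oh's theorem gives one translated point of $\psi_H^1$ if $\|H\|\le T(M,\lambda)$. It gives $\dim H^*(M;\Z_2)$ of them if the inequality is strict and $\psi_H^1$ is nondegenerate. We enlarge this range and ask how much of Sandon's original conjecture is true in it.

\subsection{Statement of main result}

\begin{defn}
The \emph{contractible period gap} $T_0=T_0(M,\lambda)\in(0,\infty]$ is the infimum of the periods of the contractible closed Reeb orbits, multiple covers included.
\end{defn}

Clearly $T_0\ge T(M,\lambda)$, and the ratio can be arbitrarily large or infinite.

\begin{defn}
A \emph{translated pair} of $H$ is a pair $(x,\eta)$ such that $x$ is a translated point of $\psi_H^1$ with time-shift $\eta$ and the loop $t\mapsto\phi_R^{-\eta t}\psi_H^t(x)$ is contractible. For an interval $I$, we denote by $\Fix_I(H)\subset M$ the set of points of the translated pairs with $\eta\in I$.
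\end{defn}

\begin{defn}
Let $\nu(M)$ be the least $q$ for which there are a closed oriented manifold $Y$, possibly disconnected, a map $f:Y\to M$ of degree one, and a cover of $Y$ by $q$ open sets on each of which $f$ is null-homotopic.
\end{defn}

The number $\nu(M)$ is at most $\Crit(M)$. It is strictly larger than the cup-length of $M$ with any local coefficients (Appendix \ref{sec:nu}). Define $N\ge0$ by $c_1(\xi)(\pi_2(M))=N\Z$, and let $C_*(\widetilde M)$ be the cellular chain complex of the universal cover.

\begin{thm}[Main Theorem]\label{thm:main}
Let $H$ be a contact Hamiltonian on $(M,\lambda)$ with
$$
\|H\|\le T_0(M,\lambda),
$$
and let $I$ be any open interval containing $[m_-(H),m_+(H)]$.
\begin{enumerate}
\item We have $\#\Fix_I(H)\ge\nu(M)$.
\item Suppose that the translated pairs with time-shift in $I$ are nondegenerate. Then $C_*(\widetilde M)$ is a chain homotopy retract of a $\Z/2N$-graded complex of free $\Z[\pi_1(M)]$-modules of total rank at most $\#\Fix_I(H)$.
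\end{enumerate}
\end{thm}

Both statements include the endpoint $\|H\|=T_0$. If $\lambda$ has no contractible closed orbit, they hold for every $H$.

Recall that $M$ is \emph{essential} if its fundamental class has nonzero image in $H_*(\pi_1(M);\Z)$. Aspherical manifolds and lens spaces are examples.

\begin{cor}[Sandon's conjecture up to the gap]\label{cor:sandon}
Suppose that $\dim M=3$ or that $M$ is essential. If $\|H\|\le T_0$, then $\psi_H^1$ has at least $\Crit(M)$ translated points.
\end{cor}

\begin{cor}\label{cor:morse}
Under the hypotheses of Theorem \ref{thm:main}(2),
$$
\#\Fix_I(H)\ge\frac{\dim H_*(M;\mathcal V)}{\operatorname{rank}\mathcal V}
$$
for every nonzero local system $\mathcal V$ of finite rank over any field. If moreover $M$ is simply connected, $c_1(\xi)=0$ and $\dim M\ge7$, then $\#\Fix_I(H)\ge\Morse(M)$.
\end{cor}

\subsection{Sharpness}

Cant and Hedicke \cite{CH} showed that translated points can disappear just above the gap on the standard sphere, where $T_0=T$. The first example below shows that $T_0$ remains the exact threshold for our count in cases where it is much larger than $T$. The second rules out the Morse number as a general bound.

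\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item For each odd prime $p$ there is an essential contact $7$-manifold with $T_0=pT$ and the following property. For every $\eps>0$ some $H$ with $\|H\|<T_0+\eps$ has a time-one map with at most $6$ translated points, whereas $\nu(M)=\Crit(M)=8$.
\item For each integer $k$ there is a contact $13$-manifold with the following property. For every $\eps>0$ some $H$ with $\|H\|<\eps$ has a time-one map whose translated points are all nondegenerate and number exactly
$$
\dim H_*(M;\Z_2)+256\le\Morse(M)-k.
$$
\end{enumerate}
In both parts all translated points are counted, whatever their time-shift.
\end{thm}

One question is left open. When $\dim M\ge5$ and $\nu(M)<\Crit(M)$, we neither prove nor disprove the bound $\Crit(M)$ for $\|H\|\le T_0$.

\subsection{Cut-off lifts and energy on windows}

The symplectization has a concave end, down which solutions of Floer's equation may escape. We lift a contact Hamiltonian $k$ to $\mu(r)k$, where $\mu$ vanishes for $r\le1$, equals $r$ for large $r$, and satisfies $0\le r\mu'-\mu\le1+\eps$. An escape then costs energy $T_0$, while the actions of the periodic orbits fill an interval of length about $\|H\|$.

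For Theorem \ref{thm:main}(1) we slowly deform a negative Hamiltonian into a positive one and study the resulting Floer spheres. Their total energy can be huge. However, their energy on each window of fixed length stays below $T_0$, and Proposition \ref{prop:confine} shows that this prevents escape. The moduli space is then a cobordism from $M$ to a manifold $Y$ of spheres that rise high in the symplectization. Each such sphere passes close to a translated point at one of finitely many prescribed times, and this gives the cover of $Y$.

\subsection{Discussion and relation to earlier work}

The closest result is Oh's theorem, which Theorem \ref{thm:main} contains. Our proof uses neither that theorem nor contact instantons. Shelukhin's argument for fillable manifolds rests on the leaf-wise intersection theorem of Albers and Frauenfelder \cite{AF}. For degenerate maps, Albers and Momin \cite{AM} proved a bound by a cup-length relative to a Liouville filling. Albers and Hein \cite{AH} proved a cup-length bound for forms without contractible orbits. Theorem \ref{thm:main}(1) is stronger already for such forms: on an aspherical homology three-sphere it gives four points, where ordinary cup-length gives two. In a complementary direction, Meiwes and Naef \cite{MN} proved existence for every contact form of a hypertight contact structure.

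Several ideas are borrowed.
\begin{itemize}
\item Floer theory in a symplectization without a filling comes from Albers, Fuchs and Merry \cite{AFM}. Lemma \ref{lem:slab} is a variant of their compactness theorem.
\item The cobordism starting at the constant solutions goes back to Gromov; see \cite{Oh1}. Category estimates through evaluation maps go back to Floer, Hofer \cite{Hof} and Rudyak \cite{Rud}.
\item The change of Floer homology across a translated point was studied for fillings by Merry and Uljarevi\'c \cite{MU} and Cant \cite{Cant2}. Group ring coefficients are used as in Ono and Pajitnov \cite{OP}.
\item Lemma \ref{lem:shorten} adapts curve shortening from Hofer geometry \cite{LM}.
\item Theorem \ref{thm:sharp}(2) is built on the counterexample to the Morse number form of Arnold's conjecture in \cite{OA1}, which exploits the phenomenon found by Damian \cite{Dam}. We add only the control of the norm and the passage to contact manifolds. With Theorem \ref{thm:sharp}(1), compare the example on the quadric threefold in \cite{OA2}.
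\end{itemize}

\medskip
\noindent{\bf Conventions and notation.}
\begin{itemize}
\item The Hamiltonian of a contact vector field $X$ is $\lambda(X)$. This sign is opposite to that of \cite{Oh2}, which does not affect $\|H\|$.
\item On a symplectic manifold, $X_K\rfloor\omega=-dK$.
\item $S^1=\R/\Z$. An \emph{orbit} of a Hamiltonian on the symplectization means a contractible $1$-periodic orbit.
\end{itemize}

\section{Two reductions of the contact Hamiltonian}

Theorem \ref{thm:main} is trivial if $\Fix_I(H)$ is infinite, so we assume that it is finite. Then only finitely many translated pairs have time-shift in a given compact subinterval of $I$. We first dispose of the endpoint.

\begin{lem}\label{lem:shorten}
If $\|H\|>0$, there are a Hamiltonian $H'$ with $\|H'\|<\|H\|$ and an open interval $I'\supset[m_-(H'),m_+(H')]$ such that $\Fix_{I'}(H')\subset\Fix_I(H)$. If the pairs of $H$ with time-shift in $I$ are nondegenerate, so are those of $H'$ with time-shift in $I'$.
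\end{lem}

\begin{proof}
Write $\psi_t=\psi_H^t$ and $P=\Fix_I(H)$. Choose $t_0\in(0,1)$ with $H_{t_0}$ nonconstant. Its maximum set $Z_+$ and minimum set $Z_-$ are disjoint. So there is a smooth function $G$ that is negative on $\psi_1\psi_{t_0}^{-1}(Z_+)$, positive on $\psi_1\psi_{t_0}^{-1}(Z_-)$, and locally constant near the finite set $\psi_1(P)$.

Let $\beta$ increase from $0$ to $1$ in a short interval around $t_0$. The isotopy $\psi_t\psi_1^{-1}\psi_G^{\eps\beta(t)}\psi_1$ is generated by
$$
H'_t=H_t+\eps\beta'(t)G_t,
$$
where $G_t$ is $G\circ\psi_1\psi_t^{-1}$ times a positive function. For $t$ near $t_0$, the function $G_t$ is negative on the maximum set of $H_t$ and positive on its minimum set. Hence $\|H'\|<\|H\|$ for small $\eps>0$.

Take a bounded open interval $I'\supset[m_-(H),m_+(H)]$ with closure in $I$. By compactness, for small $\eps$ each pair $(x,\eta)$ of $H'$ with $\eta\in I'$ is close to a pair of $H$ with time-shift in $\overline{I'}$. Near $x$ we then have $\psi_{H'}^1=\psi_G^\eps\psi_1=\phi_R^{c\eps}\psi_1$, where $c$ is one of the finitely many values of $G$ on $\psi_1(P)$. So $(x,\eta-c\eps)$ is a pair of $H$ with time-shift in $I$, and it is nondegenerate exactly when $(x,\eta)$ is.
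\end{proof}

We may therefore assume $\|H\|<T_0$.

\begin{lem}\label{lem:normal}
There are numbers $\Delta<T_0$ and $c$ with $[c,c+\Delta]\subset I$, and a $1$-periodic Hamiltonian $h$, such that:
\begin{enumerate}
\item $0<h<\Delta$, and $h_t$ is constant on $M$ for $t$ near $\Z$;
\item $\psi_h^1=\phi_R^{-c}\psi_H^1$, and $(x,\eta)$ is a pair of $h$ exactly when $(x,\eta+c)$ is a pair of $H$;
\item no pair of $h$ has time-shift $0$ or $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Reparametrize time so that $H_t=0$ near $t=0,1$. Choose smooth periodic functions $l_-(t)<\min H_t$ and $l_+(t)>\max H_t$ whose integrals are close to $m_\pm(H)$ and are not time-shifts of pairs. Put $c=\int l_-$ and $\Delta=\int(l_+-l_-)$. A second reparametrization makes $l_+-l_-\equiv\Delta$. With $\tau(t)=\int_0^tl_-$, let $h_t=H_t\circ\phi_R^{\tau(t)}-l_-(t)$. This Hamiltonian generates $\phi_R^{-\tau(t)}\psi_H^t$.
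\end{proof}

Let $\mathcal T\subset M\times(0,\Delta)$ be the finite set of pairs of $h$ with time-shift in $[0,\Delta]$. Two pairs in $\mathcal T$ with the same point would give a contractible closed Reeb orbit of period less than $\Delta$. Hence
\begin{equation}\label{eq:count}
\#\mathcal T\le\#\Fix_I(H).
\end{equation}
We fix $h$, $\Delta$ and a number $E$ with $\Delta<E<T_0$ until the end of Section \ref{sec:nondeg}.

\part{Floer's equation on the symplectization}

\section{Cut-off lifts and basic identities}

Let $W=\R\times M$, with coordinate $a$ on $\R$. Put $r=e^a$, $\theta=r\lambda$ and $\omega=d\theta$. Fix an $\R$-invariant $\omega$-compatible almost complex structure $J_0$ with $J_0\del_a=R$ and $J_0\xi=\xi$. Let $|\cdot|_0$ be the norm of the cylindrical metric $g_0=r^{-1}\omega(\cdot,J_0\cdot)$.

If $X_k^\xi$ is the $\xi$-component of the contact vector field of $k$, then
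\begin{equation}\label{eq:X}
X_{f(r)k}=f'(r)kR+\frac{f(r)}{r}\left(X_k^\xi-R[k]\,\del_a\right).
\end{equation}
In particular $rk$ generates the flow $(r,x)\mapsto\big(re^{-g_{\psi_k^t}(x)},\psi_k^t(x)\big)$.

\begin{lem}\label{lem:almost}
Let $k^\eta$, $\eta\in[0,\Delta]$, be a smooth family of periodic contact Hamiltonians whose flows are homotopic with fixed endpoints to $t\mapsto\phi_R^{-\eta t}\psi_h^t$. For every open set $\CU\supset\mathcal T$ in $M\times[0,\Delta]$ there is $c(\CU)>0$ with the following property. If a contractible loop $y=(a,u)$ in $W$ satisfies
$$
\int_0^1|\dot y-X_{rk^\eta}|_0^2\,dt\le c(\CU),
$$
then $(u(0),\eta)\in\CU$.
\end{lem}

\begin{proof}
Otherwise take counterexamples for which the integral tends to zero, and translate them so that $a(0)=0$. By Arzel\`a--Ascoli a subsequence converges to an orbit of some $rk^\eta$. For this orbit $(u(0),\eta)$ lies in $\mathcal T$ but not in $\CU$, which is absurd.
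\end{proof}

\begin{lem}\label{lem:mu}
For $0<\eps<1/2$ there are $r_0>1$ and a smooth function $\mu$ on $(0,\infty)$ such that, with $w=r\mu'-\mu$:
\begin{enumerate}
\item $\mu=0$ for $r\le1$, and $\mu=r$ for $r\ge r_0$;
\item $0\le w\le1+\eps$ everywhere, and $w>0$ on $(1,1/\eps]$;
\item $|\mu w'|\le\eps$ everywhere, and $|\mu w'|\le\eps w$ on $(1,1/\eps]$.
\end{enumerate}
Moreover $0\le\mu\le r$, $|\mu/r-1|\le2/r$ and $|\mu'-1|\le2/r$.
\end{lem}

\begin{proof}
Choose a smooth $\varphi:\R\to(0,1]$ with $0\le\varphi'\le\eps/4$, equal to $z^2e^z$ for $z\ll0$ and to $1$ for $z\gg0$. Let $B(y)$ solve $B'=\varphi(\log B)$ with $B=e^{-1/y}$ for small $y>0$, and extend it by zero to $y\le0$. Then $0\le BB''\le\eps B'/4$. This inequality survives the rescaling $B\mapsto\sigma B(\cdot/\sigma)$, so we may assume $B'=1$ for $y\ge\eps/4$. Thus $B(r-1)=r-c$ for $r\ge1+\eps/4$, where $1\le c\le1+\eps/4$.

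Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$
\mu(r)=B(r-1)+c\,\vartheta(\kappa\log(\eps r)).
$$
On $(1,1/\eps]$ convexity gives $B'\le w\le c$, and $0\le\mu w'=rBB''\le\eps w/2$. On $[1/\eps,\infty)$ we have $w=c(1-\vartheta+\kappa\vartheta')$ and $\mu w'=O(\kappa)$. So (1)--(3) hold for small $\kappa>0$. The last assertions follow from $(\mu/r)'=w/r^2$ and $\mu'=(\mu+w)/r$.
\end{proof}

A \emph{Floer datum} is a family $(K_{s,t},J_{s,t})$, $(s,t)\in\R\times S^1$, of Hamiltonians and $\omega$-compatible almost complex structures. We require it to be independent of $s$ near each end and to satisfy:
\begin{itemize}
\item $J=J_0$ outside a compact subset of $\{r>1\}$;
\item $K=-\delta r$ on $\{r\le1\}$, for a constant $\delta\ge0$;
\item $K=rk_{s,t}(x)+c(s,t)$ for large $r$. We call $k$ the \emph{slope}.
\end{itemize}
We study maps $v=(a,u):\R\times S^1\to W$, with $v(s,\cdot)$ contractible, that solve
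\begin{equation}\label{eq:floer}
\del_sv+J(\del_tv-X_K)=0.
\end{equation}
Write $|V|^2=\omega(V,JV)$, and let $E(v;[s_0,s_1])$ be the integral of $|\del_sv|^2$ over $[s_0,s_1]\times S^1$. For the action $\CA_K(y)=\int K\,dt-\int y^*\theta$ we have the usual identity
\begin{equation}\label{eq:energy}
E(v;[s_0,s_1])=\CA_{K_{s_0}}(v(s_0))-\CA_{K_{s_1}}(v(s_1))+\int_{s_0}^{s_1}\!\!\int_0^1\del_sK\,dt\,ds.
\end{equation}
Since $\theta(X_K)=\del_aK$, the action of an orbit is $\int(K-\del_aK)\,dt$. Put
$$
\rho(s)=\int_0^1r(v(s,t))\,dt,\qquad b(s)=\int_0^1(\del_aK-K)(v(s,t))\,dt.
$$
Where $J=J_0$, equation \eqref{eq:floer} gives $\del_sa=\lambda(\del_tv-X_K)$. Therefore
\begin{equation}\label{eq:rho1}
\rho'(s)+b(s)=-\CA_{K_s}(v(s)).
\end{equation}
If in addition $K=rk+c(s,t)$ near the loop $v(s,\cdot)$, then differentiation gives
\begin{equation}\label{eq:rho2}
\rho''(s)=\int_0^1\left(|\del_sv|^2-r\,\del_sk\right)dt.
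\end{equation}

\section{$C^0$ and $C^1$ estimates}

\subsection{Holomorphic curves crossing a slab}

Let $v=(a,u)$ be a $J_0$-holomorphic curve and $c$ a regular value of $a$. The \emph{flux} is $\Phi(c)=\int_{\{a=c\}}u^*\lambda$, with the level oriented as the boundary of $\{a\le c\}$. The integrand is positive because $u^*\lambda=-da\circ j$. Recall also that $u^*d\lambda\ge0$.

We use Fish's target-local compactness theorem \cite[Theorem A]{Fish}. It concerns sequences of compact holomorphic curves without constant components in a compact almost Hermitian manifold, whose boundaries lie in the boundary of the target. If areas and genera are bounded, a subsequence Gromov converges after removal of the part lying over a suitable arbitrarily thin collar of the boundary.

\begin{lem}\label{lem:slab}
For every $E'<T_0$ there is $D_0>0$ such that no compact $J_0$-holomorphic curve $v=(a,u):S\to[c_0,c_1]\times M$ with $c_1-c_0\ge D_0$ has all of the following properties:
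\begin{enumerate}
\item $S$ has genus zero, no component is constant, $a(S)=[c_0,c_1]$, and $a(\del S)\subset\{c_0,c_1\}$;
\item $u$ maps every loop in $S$ to a contractible loop;
\item $\Phi(c)\le E'$ for all regular $c\in(c_0,c_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose there are such curves with $c_1-c_0\to\infty$. By Stokes' theorem $\int u^*d\lambda\le E'$. So we can restrict them to slabs of height $3$, bounded by regular levels, on which $\int u^*d\lambda\to0$. We translate these slabs to $[0,3]\times M$. The $g_0$-area there is $\int u^*d\lambda+\int_0^3\Phi\le4E'$.

By Fish's theorem a subsequence converges over a slightly smaller slab. The limit is a nodal curve that meets every level of that slab and has $u^*d\lambda=0$. Hence its $du$ takes values in $\R R$.

Choose a level that is regular for the limit and for the whole sequence, and avoids the nodes and constant components. It contains a circle on which $u^*\lambda>0$, and this circle is a reparametrized closed Reeb orbit. Its period is at most $E'$ by (3). It is a uniform limit of contractible loops by (2). This contradicts $E'<T_0$.
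\end{proof}

\subsection{Confinement at the concave end}

\begin{prop}\label{prop:confine}
There are $\ell,D\ge1$ and $\delta_0>0$, depending only on $\lambda$, $J_0$ and $E$, with the following property. Let $v$ solve \eqref{eq:floer} for a datum with $\delta\le\delta_0$, and suppose that
\begin{equation}\label{eq:window}
E(v;[s,s+\ell])\le E\quad\text{for all }s.
\end{equation}
If $v(s_-,\cdot)$ meets $\{a\ge0\}$, then $a\ge-D$ on $[s_-,\infty)\times S^1$. If also $\delta=0$, then $a\ge-D$ on the whole cylinder.
\end{prop}

\begin{proof}
Fix $E'\in(E,T_0)$ and let $D_0$ be given by Lemma \ref{lem:slab}. Choose $\gamma<\min(1/10,E)$ with
$$
\frac{E+\gamma}{e^{-3\gamma}-\gamma}+2\gamma\le E'.
$$
Put $B=\log(1/\gamma)$, $D_1=3D_0+3$ and $D=B+3D_1$. Then choose $\ell$ large and $\delta_0$ small so that
$$
\sqrt{3Ee^{D+1}/\ell}+\delta_0<\gamma,\qquad \delta_0\ell\le\gamma,\qquad (\sqrt E+\delta_0\sqrt\ell)^2\le E+\gamma.
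$$

Call $s$ \emph{quiet} if $\int_0^1|\del_sv|^2dt\le3E/\ell$. Every open interval of length $\ell/3$ contains a quiet time. On $\{a<0\}$ we have $|\del_tv|_0\le|\del_sv|_0+\delta$. So at a quiet time the part of the loop in $\{-D-1\le a<0\}$ has $g_0$-length less than $\gamma$.

For any $s_1$, put $\tilde a=a-\delta(s-s_1)$. By \eqref{eq:floer}, the map $\tilde v=(\tilde a,u)$ is $J_0$-holomorphic where $a<0$.

\smallskip
\emph{Step 1. On a time interval of length $\ell/3$, the range of $a$ contains no subinterval of $[-D,-B]$ of length $D_1$.}

Enlarge the interval to $[s_1,s_2]$, of length at most $\ell$, with quiet endpoints. On this cylinder $a-\gamma\le\tilde a\le a$. Hence $\tilde v$ is holomorphic on $\{\tilde a\le-3\gamma\}$, and its $\omega$-area there is at most $(\sqrt E+\delta\sqrt\ell)^2\le E+\gamma$.

A boundary loop that meets $\{-D\le\tilde a\le-3\gamma\}$ has length less than $\gamma$. For regular values $c<c'$ in $[-D,-3\gamma]$, Stokes' theorem therefore gives $\Phi(c')\ge\Phi(c)-2\gamma$, where $\Phi$ is the flux of $\tilde v$. By the coarea formula,
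$$
E+\gamma\ge\int_c^{-3\gamma}e^{c'}\Phi(c')\,dc'\ge(\Phi(c)-2\gamma)(e^{-3\gamma}-e^c).
$$
Thus $\Phi\le E'$ on $[-D,-B]$.

If the claim failed, the range of $\tilde a$ would contain a subinterval of $[-D,-B]$ of length $D_1-\gamma$. Removing the values taken on the two boundary loops leaves an interval of length greater than $D_0$. The part of $\tilde v$ over a slab in that interval contradicts Lemma \ref{lem:slab}.

\smallskip
\emph{Step 2. Conclusion.}

Suppose that the loop meets $\{a\le-D\}$ at some time $\ge s_-$, and let $s_3$ be the first such time. Let $s_0$ be the last time in $[s_-,s_3]$ at which it meets $\{a\ge0\}$. By Step 1,
$$
a>-B-D_1\ \text{ on }[s_0,s_0+\ell/3],\qquad a<-B-2D_1\ \text{ on }[s_3-\ell/3,s_3].
$$
So these two intervals are disjoint, and the first precedes the second. Choose quiet times $s_1$ and $s_2$ in their interiors.

On $[s_1,s_2]\times S^1$ we have $-D\le a<0$. Hence $\tilde v$ is holomorphic there, and the loop at $s_1$ has length less than $\gamma$. Moreover $\tilde a>-B-D_1$ at $s_1$, and $\tilde a<-B-2D_1$ at $s_2$. For regular $c$ between these two values, Stokes' theorem on $\{\tilde a\ge c\}$ gives $\Phi(c)\le\gamma<E'$. This again contradicts Lemma \ref{lem:slab}.

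If $\delta=0$, the argument applies equally to $v(-s,-t)$.
\end{proof}

\subsection{The gradient bound}

\begin{lem}\label{lem:gradient}
Consider a family of data in which $J$ stays in a compact set and $X_K$ is uniformly $C^1$-bounded on $\R\times S^1\times W$ with respect to $g_0$. There is $C_1$ such that every solution with $a\ge-D$ that satisfies \eqref{eq:window} has $|dv|_0\le C_1$.
\end{lem}

\begin{proof}
Otherwise we rescale at suitable points $z_i$ where the gradient blows up, and translate by $-a(z_i)$ if $a(z_i)\to\infty$. The Hamiltonian term disappears in the limit, and we obtain a nonconstant holomorphic plane.

If $a(z_i)\to\infty$, the translated maps have energy at most $e^{-a(z_i)}E\to0$ near $z_i$, which is impossible. Otherwise the plane lies in $\{a\ge-D\}$ and has finite $\omega$-area. By the length--area inequality there are arbitrarily large circles whose images have length tending to zero in the metric $rg_0$. On such short loops $|\int\theta|$ is at most a constant times the square of that length. By Stokes' theorem the plane has area zero, again a contradiction.
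\end{proof}

\part{Proof of the Main Theorem and its sharpness}

\section{The moduli space of spheres and the degenerate case}

Choose $\eps$ with $(1+\eps)\Delta<E$, and take $\mu$ from Lemma \ref{lem:mu}. For $\eta\in[0,\Delta]$ put
$$
k^\eta_t=h_t\circ\phi_R^{\eta t}-\eta.
$$
This Hamiltonian is periodic by Lemma \ref{lem:normal}(1). It generates $\phi_R^{-\eta t}\psi_h^t$ and satisfies $-\eta<k^\eta<\Delta-\eta$. Let $C_0=1+\max|\del_\eta k^\eta|$.

A \emph{profile} is a smooth nonincreasing function $\eta(s)$ with $|\eta'|\le1$, equal to $\Delta$ for $s\le0$ and to $0$ for $s\ge L$, for some $L$. Fix a smooth $\beta_0$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, with $\beta_0'>0$ in between. We use the datum
$$
J=J_0,\qquad K_s=\mu(r)k_s,\qquad k_s=\beta_0(s)\beta_0(L-s)\,k^{\eta(s)}.
$$
Since $k^\Delta<0<k^0$, it satisfies
\begin{equation}\label{eq:ks}
-\eta(s)\le k_s\le\Delta-\eta(s),\qquad \del_sk_s\le C_0|\eta'(s)|,
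\end{equation}
and $\del_sk_s<0$ on $(-1,0)\cup(L,L+1)$.

As $K_s=0$ for large $|s|$, equation \eqref{eq:floer} extends to $S^2=(\R\times S^1)\cup\{\pm\infty\}$. Let $\CM$ be the space of its null-homotopic solutions $S^2\to W$, and put $m(v)=\max a$. A solution with $m(v)\le0$ is a holomorphic sphere in an exact manifold, so it is constant.

Lemma \ref{lem:gradient} gives one constant $C_1$ for all profiles. Set
$$
A=\log r_0+2C_1+2,\qquad \bar\rho=e^{A+1}.
$$

\subsection{Energy on windows}

\begin{prop}\label{prop:window}
There is $\sigma>0$ such that, for every profile with $|\eta'|\le\sigma$, every $v\in\CM$ with $m(v)\le A+1$ satisfies \eqref{eq:window}.
\end{prop}

\begin{proof}
We have $0<\rho\le\bar\rho$. By the mean value theorem, every interval of length $\Lambda$ contains a time with $|\rho'|\le\bar\rho/\Lambda$. Enlarge the given window to an interval $[s_0,s_1]$ of length at most $\ell+2\Lambda$ whose endpoints are such times.

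Here $b=\int w(r)k_s\,dt$. So Lemma \ref{lem:mu}(2) and \eqref{eq:ks} give
$$
b(s_1)-b(s_0)\le(1+\eps)\big(\Delta+\eta(s_0)-\eta(s_1)\big).
$$
Also $\int\del_sK\,dt\le C_0\sigma\bar\rho$. By \eqref{eq:energy} and \eqref{eq:rho1},
$$
E(v;[s_0,s_1])\le(1+\eps)\Delta+\frac{2\bar\rho}{\Lambda}+\sigma(\ell+2\Lambda)(2+C_0\bar\rho).
$$
This is at most $E$ if we take first $\Lambda$ large and then $\sigma$ small.
\end{proof}

For such profiles, Proposition \ref{prop:confine} and Lemma \ref{lem:gradient} give $a\ge-D$ and $|dv|_0\le C_1$ on
$$
Z=\{v\in\CM\mid-1\le m(v)\le A+1\}.
$$
These maps have images in a fixed compact set, and their energy is bounded by \eqref{eq:energy}. Since $\omega$ is exact, $Z$ is compact.

\subsection{Spheres that rise high}

\begin{lem}\label{lem:top}
If $v\in Z$ and $m(v)\ge A-1$, there is $s_*\in[0,L]$ with
$$
\int_0^1\big|\del_tv-X_{rk^{\eta(s_*)}}\big|_0^2(s_*,t)\,dt\le C_0e^{C_1}|\eta'(s_*)|.
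$$
\end{lem}

\begin{proof}
On each of the two half-lines where $K=0$, the function $\rho$ is bounded, and it is convex by \eqref{eq:rho2}. So $\rho$ attains its supremum at some $s_*\in[-1,L+1]$.

The oscillation of $a$ on each loop is at most $C_1$. Hence $\rho(s_*)\ge e^{A-1-C_1}$, and $a\ge A-1-2C_1>\log r_0$ on the loop at $s_*$. Thus \eqref{eq:rho2} holds near $s_*$. If $s_*\notin[0,L]$, then $\rho''>0$ on one side of $s_*$, which is impossible at a maximum.

So $s_*\in[0,L]$, and $\rho''(s_*)\le0$ gives
$$
\int_0^1r|\del_sv|_0^2\,dt\le C_0|\eta'(s_*)|\,\rho(s_*).
$$
It remains to use $\rho(s_*)\le e^{C_1}\min_tr$ and equation \eqref{eq:floer}.
\end{proof}

Let $\eta_1,\dots,\eta_q$ be the distinct time-shifts in $\mathcal T$. Let $O$ and $O'$ be the unions of the open balls of radius $2d$ and $d$, respectively, around the points of the pairs in $\mathcal T$. We take $d$ so small that the larger balls are disjoint and contractible. The inclusion $O\to M$ is then null-homotopic.

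\begin{prop}\label{prop:cover}
There are a profile with $|\eta'|\le\sigma$ and times $s_1,\dots,s_q$ such that every $v\in Z$ with $m(v)\ge A-1$ satisfies $u(s_j,0)\in O$ for some $j$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:almost} twice. First decrease $\sigma$ so that $C_0e^{C_1}\sigma\le c(O'\times[0,\Delta])$, and put $\tau=d/C_1$. Choose $0<\kappa<\sigma\tau$ so that the intervals $[\eta_j-\kappa,\eta_j+\kappa]$ are disjoint and lie in $(0,\Delta)$. Then choose $0<\sigma'\le\sigma$ with
$$
C_0e^{C_1}\sigma'\le c\Big(M\times\bigcup_j(\eta_j-\kappa,\eta_j+\kappa)\Big).
$$
Take a profile with $|\eta'|\le\sigma$ that runs from $\eta_j+\kappa$ to $\eta_j-\kappa$ on a time interval $[s_j-\tau,s_j+\tau]$ for each $j$, and has $|\eta'|\le\sigma'$ outside these intervals.

Let $s_*$ be given by Lemma \ref{lem:top}. If $s_*$ lay outside all these time intervals, the choice of $\sigma'$ would force $|\eta(s_*)-\eta_j|<\kappa$ for some $j$, which is false there. So $|s_*-s_j|\le\tau$ for some $j$. The choice of $\sigma$ gives $u(s_*,0)\in O'$, and the gradient bound gives $u(s_j,0)\in O$.
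\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}

Fix the profile of Proposition \ref{prop:cover}. The linearized equation has index $2n$, and it is surjective at the constant solutions in $\{a<0\}$. Add to the equation a small generic inhomogeneous term with compact support in $\{a>-1/2\}$. Solutions that meet $\{a>-1/2\}$ are then regular, and all others are constant.

Consider the null-homotopic solutions with $a\ge-D-1$ and $-1\le m\le A+1$. They form a compact set. By Gromov compactness they accumulate only on $Z$ as the perturbation tends to zero. So for a small perturbation they all satisfy $a>-D-1$, and those with $m\ge A-1$ satisfy the open condition in Proposition \ref{prop:cover}.

The solutions with $-1<m<A+1$ thus form a $2n$-manifold on which $m$ is a proper map to $(-1,A+1)$. This manifold is oriented, because the determinant line of a real Cauchy--Riemann operator on a closed surface has a canonical orientation.

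Approximate $m$ closely by a smooth function $\widetilde m$ that equals $m$ where $m\le-2/3$. Choose a regular value $A'$ near $A$. Then $\{-3/4\le\widetilde m\le A'\}$ is a compact oriented cobordism. One end is a copy of $M$ consisting of constant maps, and the other is $Y=\{\widetilde m=A'\}$. Hence, for a suitable orientation of $Y$, the map
$$
f:Y\to M,\qquad f(v)=u(0,0),
$$
has degree one.

The open sets $U_j=\{v\in Y\mid u(s_j,0)\in O\}$ cover $Y$. On $U_j$ the map $f$ is homotopic to $v\mapsto u(s_j,0)$, which is null-homotopic. Therefore $\nu(M)\le q\le\#\mathcal T$, and \eqref{eq:count} finishes the proof. \qed

\medskip
Corollary \ref{cor:sandon} follows from this and Proposition \ref{prop:nu}.

\section{Floer complexes and the nondegenerate case}\label{sec:nondeg}

We now assume that the pairs in $\mathcal T$ are nondegenerate, and we take $0<\delta\le\delta_0$ with $\delta<T_0$.

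\subsection{Complexes and continuation maps}

Call a periodic Hamiltonian $K$ \emph{admissible} if it has the form required of a Floer datum and has finitely many orbits, all nondegenerate. The orbits lie in $\{r>1\}$, because $-\delta r$ has none. Let $\Spec K$ be the set of their actions. A sequence $K_0,\dots,K_p$ of admissible Hamiltonians is \emph{controlled} if, for all $i\le j$, the suprema below are finite and
$$
\max\Spec K_i-\min\Spec K_j+\sum_{i\le l<j}\sup(K_{l+1}-K_l)_+\le E.
$$
In particular the slopes do not increase along the sequence.

\begin{prop}\label{prop:floer}
For a controlled sequence, the Floer complexes $CF(K_i)$ and the continuation maps $CF(K_i)\to CF(K_j)$, $i\le j$, are defined. The complexes are $\Z/2N$-graded and free over $\Z[\pi_1(M)]$, with one generator for each orbit. The continuation maps are compatible with composition up to homotopy, and are homotopic to the identity when $K_i=K_j$.
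\end{prop}

\begin{proof}
We use linear homotopies between the $K_i$, their concatenations, and convex combinations of these. By \eqref{eq:energy}, every trajectory that occurs has total energy at most $E$. At $s=-\infty$ it converges to an orbit in $\{a>0\}$. So Proposition \ref{prop:confine} and Lemma \ref{lem:gradient} give $a\ge-D$ and $|dv|_0\le C_1$.

When $\rho(s)$ exceeds a fixed constant, the loop $v(s,\cdot)$ therefore lies in the region where \eqref{eq:rho2} holds. There $\rho''\ge0$, because $\del_sk\le0$. If $\sup\rho$ exceeded both this constant and the limits of $\rho$ at $\pm\infty$, the set of maximum points would be nonempty, open and compact. This is impossible.

Hence all trajectories stay in a compact subset of the exact manifold $W$, and the standard construction applies. Transversality is achieved by varying $J$ in a compact subset of $\{r>1\}$ \cite{FHS}, and signs come from coherent orientations \cite{FH}. Counting lifts to the universal cover gives the module structure.
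\end{proof}

\subsection{Two families of Hamiltonians}

Choose $t_1<1$ such that $h_t$ is constant on $M$ for $t\in[t_1,1]$. Choose $\zeta(t)\ge0$ with support in $(t_1,1)$ and integral one. Put
$$
K^\eta=\mu(r)(h_t-\eta\zeta(t))-\delta r\quad(0\le\eta\le\Delta),\qquad
G^c=c\mu(r)-\delta r\quad(2\delta\le c\le\Delta).
$$
The slope of $K^\eta$ has time-one map $\phi_R^{-\eta}\psi^1_{h-\delta}$.

In local coordinates, a pair is a zero of the map $(x,\eta)\mapsto(\phi_R^{-\eta}\psi(x)-x,\,g_\psi(x))$. Applying $\lambda$ to the linearized equation shows that the pair is nondegenerate exactly when this zero is regular. So for small $\delta$ the Hamiltonian $h-\delta$ has exactly $\#\mathcal T$ pairs with time-shift in $[0,\Delta]$. They are nondegenerate, and their time-shifts lie in $(0,\Delta)$. We also take $2\delta\le\min h$.

Let $\gamma=(E-\Delta)/10$ and $C=\max|R[h]|$.

\begin{lem}\label{lem:spec}
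If $\eps$ and $\delta$ are small enough, then:
\begin{enumerate}
\item $\Spec K^\eta\subset[\eta-\Delta-\gamma,\eta+\gamma]$ and $\Spec G^c\subset[-\Delta-\gamma,0]$;
\item $\Spec K^0\subset(-\infty,0]$ and $\Spec K^\Delta\subset(0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
An orbit of $G^c$ has action $-cw(r)$. An orbit of $K^\eta$ has action
$$
\CA=\int_0^1w(r(t))\big(\eta\zeta(t)-h_t\big)\,dt,
$$
which is nonpositive for $\eta=0$.

By \eqref{eq:X} we have $\dot r=-\mu R[h]$, so $|\frac d{dt}w(r(t))|\le C\eps$ by Lemma \ref{lem:mu}(3). Hence $\CA=w(r(0))(\eta-\int h_t\,dt)+O(\eps)$, which proves (1).

Now let $\eta=\Delta$. An orbit that meets $\{r\ge1/\eps\}$ stays in $\{r\ge e^{-C}/\eps\}$. There $X_{K^\Delta}$ differs from $X_{r(h-\Delta\zeta)}$ by $O(\eps+\delta)$, by \eqref{eq:X} and Lemma \ref{lem:mu}. Lemma \ref{lem:almost} with $\CU=M\times[0,\Delta)$ excludes such an orbit.

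So every orbit lies in $\{1<r<1/\eps\}$, where $|\frac d{dt}\log w(r(t))|\le C\eps$. Therefore
$$
\CA=w(r(0))\left(\Delta-\int h_t\,dt+O(\eps)\right)>0,
$$
because $\max h<\Delta$.
\end{proof}

We fix such an $\eps$. If $\eta$ is not the time-shift of a pair of $h-\delta$, the orbits of $K^\eta$ form a compact subset of $\{1<r<e^Cr_0\}$. The same holds for $G^c$, because $0<c-\delta<T_0$. We make these Hamiltonians admissible by perturbations with compact support in that region, and keep their names. The perturbations change the Hamiltonians and their spectra by as little as we wish. We take them small enough to preserve the strict inequalities used below.

\begin{prop}\label{prop:cone}
The cone of the continuation map $CF(K^0)\to CF(K^\Delta)$ is homotopy equivalent to a free complex of rank $\#\mathcal T$. The continuation map $CF(G^\Delta)\to CF(G^{2\delta})$ is a homotopy equivalence.
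\end{prop}

\begin{proof}
Put $r_1=e^{2C+1}r_0$. Subdivide $[0,\Delta]$ into steps of length at most $\gamma/((r_1+1)\max\zeta)$ whose endpoints are not time-shifts of pairs of $h-\delta$. By Lemma \ref{lem:spec}(1) the resulting sequence of Hamiltonians is controlled.

The cone of a composition is homotopy equivalent to the cone of a map between the two individual cones, one of them shifted. So it suffices to treat one step $[\eta',\eta'']$. We show that its cone is equivalent to a free complex with one generator for each pair of $h-\delta$ with time-shift in that step.

Choose $f(r)$ with $f=0$ for $r\le r_1$, $f''>0$ on $(r_1,r_1+1)$, and $f'=\eta''-\eta'$ for $r\ge r_1+1$. Put
$$
K'=K^{\eta''}+\zeta(t)f(r).
$$
The orbits of $K'$ in $\{r<r_1\}$ are exactly the orbits of $K^{\eta''}$; call them \emph{old}. Any other orbit stays in $\{r>e^Cr_0\}$. There, with $\psi=\psi^1_{h-\delta}$, the time-one map is
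$$
(r,x)\mapsto\Big(r',\phi_R^{f'(r')-\eta''}\psi(x)\Big),\qquad r'=re^{-g_\psi(x)}.
$$
So these \emph{new} orbits correspond bijectively to the pairs $(x,\eta''-f'(r))$ of $h-\delta$ with time-shift in $(\eta',\eta'')$.

Let $(\varrho,V)$ be a fixed vector of the linearized map at a new orbit, and let $\eta$ be the time-shift. Then
$$
dg_\psi(V)=0,\qquad d(\phi_R^{-\eta}\psi)V-V=-f''(r)\varrho R.
$$
Applying $\lambda$ gives $\varrho=0$, and nondegeneracy of the pair then gives $V=0$. So the new orbits are nondegenerate. Their actions $f-rf'$ lie in $[-\gamma,0]$.

Before perturbation $|K'-K^{\eta'}|\le\gamma$. Hence the sequences $K^{\eta'},K',K^{\eta'},K'$ and $K^{\eta'},K',K^{\eta''}$ are controlled. The first shows that $CF(K^{\eta'})\to CF(K')$ is a homotopy equivalence.

Finally, $K'\ge K^{\eta''}$, with equality near the old orbits. By \eqref{eq:energy}, a continuation trajectory that starts at an old orbit is either stationary, and then regular, or ends at an orbit of strictly smaller action. So on the span of the old orbits the map $CF(K')\to CF(K^{\eta''})$ is triangular with units on the diagonal. It is therefore onto, and its kernel is free with one generator for each new orbit. Its cone is equivalent to a shift of this kernel. This proves the first assertion.

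The same proof applies to the family $G^c$, with $h$ replaced by $0$, $\zeta$ by $1$ and $\eta$ by $-c$. There are no new orbits in that case, since $0<c-\delta<T_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}

Before perturbation, $K^0\ge K^\Delta$. By Lemma \ref{lem:spec}(2), every orbit of $K^\Delta$ has action strictly larger than every orbit of $K^0$. For small perturbations, \eqref{eq:energy} then shows that there is no continuation trajectory from $K^0$ to $K^\Delta$. The continuation map is zero, so $CF(K^0)$ is a direct summand of its cone, up to a shift. By Proposition \ref{prop:cone}, $CF(K^0)$ is a homotopy retract of a free complex of rank $\#\mathcal T$.

Next, $G^\Delta\ge K^0\ge G^{2\delta}$ before perturbation, so this sequence is controlled. The composition
$$
CF(G^\Delta)\to CF(K^0)\to CF(G^{2\delta})
$$
is a homotopy equivalence by Proposition \ref{prop:cone}. Hence $CF(G^{2\delta})$ is a homotopy retract of $CF(K^0)$.

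We have $G^{2\delta}=\delta(2\mu-r)$. We take its perturbation to be $\delta F$, where $F$ is a fixed Morse perturbation of $2\mu-r$, and we use a time-independent Morse--Smale $J$. The proof of Proposition \ref{prop:floer} confines the trajectories to a compact set independent of $\delta$. For small $\delta$ they are therefore regular and independent of $t$ \cite[Theorem 7.3]{SZ}, and $CF(\delta F)$ is the Morse complex of $F$.

Since $F=-r$ for $r\le1$ and $F=r$ for large $r$, the negative gradient flow enters a large slab $[0,a_1]\times M$ through both ends. So this Morse complex is homotopy equivalent to $C_*(\widetilde M)$. Together with \eqref{eq:count}, this proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:morse}]
Tensoring the retraction with the fibre of $\mathcal V$ gives the first claim. In the second case $N=0$. So $H_*(M;\Z)$ is a direct summand of the homology of a $\Z$-graded free complex of rank at most $\#\Fix_I(H)$. That rank is at least $\sum_i(b_i+2\tau_i)$, where $b_i$ is the $i$-th Betti number and $\tau_i$ is the least number of generators of the torsion of $H_i(M;\Z)$. By Smale's theorem \cite{Sma}, this sum equals $\Morse(M)$.
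\end{proof}

\section{The examples}

In both examples the Reeb flow is a free circle action, with quotient map $\operatorname{pr}$. A point $x$ is then translated exactly when $\operatorname{pr}\psi(x)=\operatorname{pr}x$ and $g_\psi(x)=0$.

\subsection{Proof of Theorem \ref{thm:sharp}(1)}

Let $V_2(\R^5)$ be the manifold of orthonormal pairs $(x,y)$, with $\lambda=\langle y,dx\rangle$. Its Reeb flow rotates the pair in its own plane, with period $2\pi$. Let $M$ be the quotient by the subgroup $\Z_p$ of this circle.

Since $V_2(\R^5)$ is simply connected, $T_0=2\pi=pT$. It is also a $\Z_p$-homology $7$-sphere. So the Gysin sequence shows that $H_7(M;\Z_p)\to H_7(B\Z_p;\Z_p)=\Z_p$ is onto. Thus $M$ is essential, and $\nu(M)=\Crit(M)=8$ by Proposition \ref{prop:nu}.

The rotations $A_t=1\oplus e^{\pi it}$ of $\R\oplus\C^2$ induce a strict contact isotopy. Its Hamiltonian has range $[-\pi,\pi]$, and so has norm $T_0$. The oriented planes fixed by $A_1$ are those contained in $\C^2$. Their preimage is the contact submanifold $M'=V_2(\R^4)/\Z_p$, on which $A_1=\phi_R^\pi$.

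Since $\dim M'=5$, some function on $M'$ has at most $6$ critical points \cite{Tak}. Small multiples of it generate $C^\infty$-small contactomorphisms of $M'$, whose translated points with small time-shift are exactly these critical points \cite{San}. By periodicity of the Reeb flow there are no other translated points. Extend such a map to a contactomorphism $\varphi$ of $M$ that preserves $M'$ and is generated by a $C^\infty$-small Hamiltonian. Then $\psi=A_1\varphi$ is generated by a Hamiltonian of norm less than $T_0+\eps$.

The translated points of $\psi$ lie near $M'$. On the orbit space choose local coordinates $(z',z'')$ in which $A_1(z',z'')=(z',-z'')$. Since $\varphi$ preserves $M'=\{z''=0\}$ and is $C^1$-close to the identity,
$$
|z''(\psi(x))+z''(x)|\le\tfrac12|z''(x)|.
$$
So every translated point of $\psi$ lies in $M'$. There the translated points of $\psi$ and of $\varphi$ coincide, and there are at most $6$ of them. \qed

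\subsection{Proof of Theorem \ref{thm:sharp}(2)}

We quote the following result from the preprint \cite[Sections 2--4]{OA1}. It rests on the fact that the augmentation ideal of $\Z[A_5^j]$ has two generators \cite{CGK}, and it is used nowhere else in this paper.

\begin{prop}[\cite{OA1}]\label{prop:OA}
Let $X$ be a closed connected oriented four-manifold with $\pi_1(X)=A_5^j$. There is a Morse function $F$ on $X\times\C^4$ with exactly $\chi(X)+8$ critical points that equals
$$
Q=\tfrac12\left(|z_1|^2+|z_2|^2-|z_3|^2-|z_4|^2\right)
$$
outside a compact set.
\end{prop}

By Gompf's theorem \cite{Gom} we may take $X$ symplectic. Perturbing and scaling the form, we give $B=X\times(S^2)^4$ a product symplectic form that represents twice an integral class. Let $M\to B$ be the Boothby--Wang bundle with this even Euler class.

\emph{The Morse number.} Since $A_5^j$ is perfect, $\dim H_*(X;\Z_2)=\chi(X)$. The Gysin sequence gives $\dim H_*(M;\Z_2)=32\chi(X)$ and $b_1(M;\Z_2)=1$. For a Morse function on $M$ with $m_i$ critical points of index $i$, write
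$$
\sum m_it^i=\sum b_i(M;\Z_2)\,t^i+(1+t)\sum q_it^i,\qquad q_i\ge0.
$$
Then $\pi_1(M)$ is generated by $m_1-m_0+1=1+q_1$ elements, and it maps onto $A_5^j$. If $d$ elements generate $A_5^j$, their $j$ projections to the factors are distinct $d$-tuples, so $j\le60^d$. Therefore
$$
\Morse(M)\ge32\chi(X)+2(\log_{60}j-1).
$$
We choose $j$ so large that the right side is at least $32\chi(X)+256+k$.

\emph{A small Hamiltonian diffeomorphism of $B$.} On $S^2$ use action--angle coordinates, with action $y\in[0,y_0]$ and angle of period $2\pi$. Take small $\kappa,\vartheta>0$. Choose $f(y)$ with $\vartheta\le f'\le2\pi-\vartheta$, such that $f'=2\pi-\vartheta$ for $y\le\kappa$ and $f'=\vartheta$ for $y\ge2\kappa$.

The oscillation of $f$ is at most $4\pi\kappa+\vartheta y_0$, and its time-one map fixes only the poles. On the Darboux disc $\{|z|^2\le2\kappa\}$ at \emph{either} pole, this map equals the time-one map of $-\vartheta|z|^2/2$. Use $-f$ on the first two spheres and $f$ on the last two. We obtain a Hamiltonian diffeomorphism $\varphi_0$ of $B$ whose fixed set is $16$ copies of $X$. On a neighbourhood $X\times P$ of each copy, with $P$ a polydisc independent of $\vartheta$, it equals $\varphi^1_{\vartheta Q}$.

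Rescale $F$ so that $F-Q$ has compact support in the interior of $X\times P$. On each $X\times P$ replace $\varphi_0$ by $\varphi^1_{\vartheta F}$. This amounts to composing with the flow of $\vartheta(F-Q)\circ\varphi^t_{\vartheta Q}$, whose norm is $O(\vartheta)$.

For small $\vartheta$, the fixed points of $\varphi^1_{\vartheta F}$ in $X\times P$ are the critical points of $F$, and they are nondegenerate. Taking first $\kappa$ and then $\vartheta$ small, we get a Hamiltonian of norm less than $\eps/2$ whose time-one map has exactly $16(\chi(X)+8)$ fixed points, all nondegenerate.

\emph{The lift to $M$.} The pulled-back Hamiltonian generates a strict contactomorphism $\psi_0$. Choose $G:M\to\R$ whose restriction to the fibre over each fixed point is a Morse function with two critical points. Put $\psi=\psi_0\psi_G^\sigma$.

The function $g_\psi/\sigma$ extends smoothly to $\sigma=0$, with value $R[G]$. At $\sigma=0$ the system
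$$
\operatorname{pr}\psi(x)=\operatorname{pr}x,\qquad g_\psi(x)/\sigma=0
$$
has two solutions in each of those fibres and no others, and all of them are regular. By compactness and the implicit function theorem, for small $\sigma>0$ the map $\psi$ has exactly $32\chi(X)+256$ translated points. They are nondegenerate, because a degenerate direction would solve the linearized system. For small $\sigma$ the generating Hamiltonian has norm less than $\eps$. \qed

\part{Appendix}
\appendix

\section{The invariant $\nu(M)$}\label{sec:nu}

The following facts are standard in Lusternik--Schnirelmann theory. For dimension three, compare \cite{OR}.

\begin{prop}\label{prop:nu}
\begin{enumerate}
\item $\nu(M)\le\Crit(M)\le\dim M+1$.
\item If $q$ cohomology classes of positive degree, with arbitrary local coefficients, have nonzero product, then $\nu(M)>q$.
\item If $M$ is essential or $\dim M=3$, then $\nu(M)=\Crit(M)$. In the essential case both equal $\dim M+1$.
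\end{enumerate}
\end{prop}

\begin{proof}
For the first inequality in (1), take $f=\mathrm{id}$ and apply the Lusternik--Schnirelmann theorem. For the second, see \cite{Tak}.

Let $f:Y\to M$ have degree one and be null-homotopic on each set of an open cover $U_1,\dots,U_q$. The pull-back of the $i$-th class vanishes on $U_i$, so the pull-back of the product vanishes. By Poincar\'e duality $f^*$ is injective. This proves (2).

The pull-back by $f$ of the universal cover is trivial over each $U_i$. So the composition $Y\to M\to B\pi_1(M)$ factors up to homotopy through the $q$-fold join of $\pi_1(M)$ modulo the group, which has dimension $q-1$. If $M$ is essential, this forces $q>\dim M$, and (1) gives equality.

Now let $\dim M=3$. Suppose that some prime summand is aspherical or has nontrivial finite fundamental group. That summand is essential, and $M$ maps to it with degree one, so $M$ is essential. Otherwise, by the Poincar\'e conjecture, $M$ is $S^3$ or a connected sum of copies of $S^1\times S^2$. Then $\Crit(M)$ is $2$ or $3$, respectively \cite{Tak}, and (2) gives the same lower bound for $\nu(M)$.
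\end{proof}

\end{document}
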